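\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fix}{\mathbf{fix}}
\newcommand{\unif}{\mathbf{unif}}
\newcommand{\Fix}{\mathbf{Fix}}
\newcommand{\DinFix}{\mathbf{DinFix}}
\newcommand{\Fp}{\mathrm{Fp}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title{A short proof of the Plotkin-Simpson theorem\\ for $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bifree algebra for a comonad determines a unique uniform fixpoint operator on the co-Kleisli category. Galal extended this theorem of Plotkin and Simpson to $2$-categories: uniform pseudo-fixpoint operators form a contractible category, and so do the dinatural ones when there are finite products and the square of the comonad has a pseudo-bifree algebra.

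We give a short proof of both statements under the original hypotheses. Every structural $2$-cell belongs to a uniform family, and such a family is freely determined by its value at the initial algebra. Existence, uniqueness and coherence then become elementary facts about the fixpoints of one endofunctor of a groupoid and of its square.
\end{abstract}

\section*{Introduction}

A fixpoint operator interprets recursion by choosing a solution $f^*$ of $x=fx$ for each endomorphism $f$. In a $2$-category this equation can be replaced by an invertible $2$-cell, which records the unfolding of a recursive definition. The laws of uniformity and dinaturality then also become $2$-cells, subject to coherence axioms. Galal~\cite{Galal} formulated these axioms and proved that pseudo-bifree algebras give rise to an operator satisfying them, unique up to a unique isomorphism.

The proof in~\cite{Galal} defines each structural $2$-cell by a pasting diagram, checks the axioms on these diagrams, and then compares the result with an arbitrary operator. Our aim is to remove these calculations. We use two observations.

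The first is that the axioms involving uniformity all have the same form. They say that a family indexed by \emph{cycles} of $1$-cells is compatible with maps of cycles. The cycle $(R,\dots,R)$ formed from the initial algebra $R$ is initial among cycles of its length. A compatible family can therefore be prescribed freely at this one cycle, and an equation between two families need only be tested there (Lemma~\ref{lem:eval}). The second observation is that if the fixpoints of $F^2$ form a contractible groupoid, then each of them is the square of exactly one fixpoint of $F$ (Lemma~\ref{lem:root}). The dinaturality $2$-cell is such a square root. We never need a formula for it, and its existence and uniqueness come from the same argument.

The proof also supplies two steps that are not written out in~\cite{Galal}. The dinatural case is treated there under the standing assumption that the comonad itself has a pseudo-bifree algebra. We derive this from the stated hypothesis on its square. We also prove the composition law for dinaturality $2$-cells, which needs its own argument: it concerns threefold composites, and nothing is assumed about the cube of the comonad.

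\subsection*{Related works}

The definitions and the main theorem are those of Galal~\cite{Galal}, whose proof is the only earlier one we know. The $1$-categorical theorem is due to Simpson and Plotkin~\cite{SP}. The formula $f^*=u_ft$ for the operator and the passage from a pair of $1$-cells to an algebra on a product belong to these earlier proofs.

Mulry~\cite{Mulry} recognized uniformity as strong dinaturality. Uustalu~\cite{Uustalu} proved a Yoneda-like lemma for strong dinatural transformations and initial algebras, and used it to reprove the unique existence of uniform fixpoint operators in dimension one. This is the closest precedent for our method. Lemma~\ref{lem:eval} is a version of that lemma for $2$-categories and cycles, and can also be seen as a case of the bicategorical Yoneda lemma~\cite{Street}. Lemma~\ref{lem:freyd} is a $2$-dimensional form of Freyd's iterated square theorem~\cite{Freyd}, and Lemma~\ref{lem:root} categorifies the familiar remark that a map has a unique fixpoint if its square does. We prove all three directly. For pseudo-initial algebras see~\cite{CF}, and for initiality expressed as contractibility see~\cite{AGS}.

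\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:one} outlines the argument in dimension one.
\item Section~\ref{sec:def} gives the definitions and states the theorem.
\item Section~\ref{sec:unif} studies uniform families and proves its first part.
\item Section~\ref{sec:din} proves its second part.
\end{itemize}
One routine verification is deferred to the appendix.

\section{The argument for $1$-categories}\label{sec:one}

This section serves only as motivation. Let $T$ be a comonad on a category $\mathbb{C}$ with a terminal object, and let $\mathbb{D}$ be its co-Kleisli category. Call a family of points $x_f:\One\to A$, indexed by the endomorphisms $f:A\to A$ of $\mathbb{D}$, \emph{uniform} if $sx_f=x_g$ whenever $s$ comes from $\mathbb{C}$ and $sf=gs$.

A bifree algebra $R:T\Phi\to\Phi$ is an endomorphism of $\Phi$ in $\mathbb{D}$. By initiality, each $f$ has a unique $u_f$ in $\mathbb{C}$ with $u_fR=fu_f$. The uniform families are therefore exactly the families $x_f=u_ft$, where $t:\One\to\Phi$ is arbitrary. Both sides of the equation $x_f=fx_f$ are uniform, so it holds for all $f$ if and only if $t=Rt$. By finality there is exactly one such $t$. For pointed cpos, $R$ is the successor on $\omega+1$, $t$ is the top element and $u_f(n)=f^n(\bot)$.

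In the presence of products, the dinaturality equation $(fg)^*=f(gf)^*$ reduces in the same way to the case $f=g=R$. Both sides are then fixpoints of $RR$, and there is only one such fixpoint if $TT$ has a bifree algebra.

\section{Pseudo-fixpoint operators}\label{sec:def}

Fix a $2$-category $\C$ with a terminal object $\One$ and a strict $2$-comonad $(T,\delta,\varepsilon)$. Let $\D$ be the co-Kleisli $2$-category and $J:\C\to\D$ the canonical $2$-functor, which we omit from formulas. As in~\cite{Galal}, only invertible $2$-cells are considered, so all hom-categories are groupoids.

We write $\circ$ for vertical composition, a dot for horizontal composition in $\C$, and juxtaposition for horizontal composition in $\D$. Thus $\D(A,B)=\C(TA,B)$, and for $f,g$ in $\D$ and $s$ in $\C$,
\[
gf=g\cdot Tf\cdot\delta,\qquad sf=s\cdot f,\qquad fs=f\cdot Ts .
\]
Squares $\gamma:rf\To hs$ and $\rho:sg\To kq$ paste to
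\[
\gamma\star\rho=h\rho\circ\gamma g\ :\ rfg\To hkq .
\]

The next two definitions transcribe the diagrams of \cite[Section~II]{Galal} into equations.

\begin{definition}\label{def:unif}
A \emph{uniform pseudo-fixpoint operator} consists of
\begin{itemize}
\item functors $(-)^*:\D(A,A)\to\D(\One,A)$;
\item $2$-cells $\fix_f:f^*\To ff^*$, natural in $f$;
\item a $2$-cell $\unif_{s,\gamma}:sf^*\To g^*$ for all $f:A\to A$ and $g:B\to B$ in $\D$, $s:A\to B$ in $\C$ and $\gamma:sf\To gs$.
\end{itemize}
They must satisfy
\begin{align}
\unif_{1,\id}&=\id, \tag{U1}\\
\unif_{rs,\,\rho s\circ r\gamma}&=\unif_{r,\rho}\circ r\,\unif_{s,\gamma}, \tag{U2}\\
\unif_{s,\gamma}&=\unif_{r,\rho}\circ\theta f^*, \tag{U3}\\
\unif_{s,\rho}\circ s\alpha^*&=\beta^*\circ\unif_{s,\gamma}, \tag{U4}\\
\fix_g\circ\unif_{s,\gamma}&=g\,\unif_{s,\gamma}\circ\gamma f^*\circ s\,\fix_f . \tag{U5}
\end{align}
In (U2), $\rho:rg\To hr$. In (U3), $\rho:rf\To gr$, and $\theta:s\To r$ is a $2$-cell of $\C$ with $g\theta\circ\gamma=\rho\circ\theta f$. In (U4), the $2$-cells $\alpha:f\To h$, $\beta:g\To k$ and $\rho:sh\To ks$ satisfy $\rho\circ s\alpha=\beta s\circ\gamma$.

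A morphism $(-)^*\to(-)^\dag$ is a natural family $\lambda_f:f^*\To f^\dag$ such that
\begin{align}
\fix^\dag_f\circ\lambda_f&=f\lambda_f\circ\fix^*_f, \tag{M1}\\
\lambda_g\circ\unif^*_{s,\gamma}&=\unif^\dag_{s,\gamma}\circ s\lambda_f . \tag{M2}
\end{align}
This defines a groupoid $\Fix(\D,J)$.
\end{definition}

\begin{definition}\label{def:din}
A \emph{uniform pseudo-dinatural fixpoint operator} has in addition $2$-cells $d^f_g:(fg)^*\To f(gf)^*$, for $f:A\to B$ and $g:B\to A$ in $\D$, such that
\begin{align}
d^{1}_f&=\id, \tag{D1}\\
g\,d^f_{hg}\circ d^g_{fh}&=d^{gf}_h, \tag{D2}\\
d^{f'}_{g'}\circ(\alpha\beta)^*&=\alpha(\beta\alpha)^*\circ d^f_g, \tag{D3}\\
f\,d^g_f\circ d^f_g&=\fix_{fg}, \tag{D4}\\
d^h_k\circ\unif_{r,\gamma\star\rho}&=h\,\unif_{s,\rho\star\gamma}\circ\gamma(gf)^*\circ r\,d^f_g . \tag{D5}
\end{align}
In (D2), $f:A\to B$, $g:B\to C$ and $h:C\to A$. In (D3), $\alpha:f\To f'$ and $\beta:g\To g'$. In (D5), $s$ and $r$ lie in $\C$, $\gamma:rf\To hs$ and $\rho:sg\To kr$. Morphisms must also satisfy
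\begin{equation}
(d^\dag)^f_g\circ\lambda_{fg}=f\lambda_{gf}\circ(d^*)^f_g . \tag{M3}
\end{equation}
This defines a groupoid $\DinFix(\D,J)$.
\end{definition}

In~\cite{Galal}, (D3) is displayed for $\beta=\id$, and (U5) is not imposed separately in the dinatural case. Neither difference matters. We shall see that all of (D3) follows from (D5). Moreover (D1) and (D4) give $\fix_f=d^f_1$, so that (U5) is an instance of (D5).

A groupoid is \emph{contractible} if it is nonempty and has exactly one morphism between any two objects. For an endofunctor $F$ of a groupoid, let $\Fp(F)$ be its \emph{groupoid of fixpoints}. The objects are pairs $(x,\xi:x\to Fx)$, and a morphism $(x,\xi)\to(x',\xi')$ is a map $h:x\to x'$ with $\xi'\circ h=Fh\circ\xi$. If $E$ is an equivalence and $\kappa:EF\cong GE$, then $(x,\xi)\mapsto(Ex,\kappa_x\circ E\xi)$ is an equivalence $\Fp(F)\simeq\Fp(G)$.

\begin{definition}
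An algebra $R:T\Phi\to\Phi$ for a $2$-functor $T:\C\to\C$ is \emph{pseudo-initial} if, for every $a:TA\to A$, the algebra maps
\[
(s:\Phi\to A,\ \ \gamma:s\cdot R\To a\cdot Ts)
\]
and the $2$-cells $\theta:s\To s'$ with $(a\cdot T\theta)\circ\gamma=\gamma'\circ(\theta\cdot R)$ form a contractible groupoid. Pseudo-final coalgebras are defined dually. The algebra $R$ is \emph{pseudo-bifree} if it is pseudo-initial and has a pseudo-inverse $L$ which is a pseudo-final coalgebra.
\end{definition}

Suppose that $R$ has a pseudo-inverse $L$. For $a:TA\to A$ and $c:Z\to TZ$, define endofunctors of $\C(\Phi,A)$ and $\C(Z,\Phi)$ by
\begin{equation}\label{eq:FG}
F_a(s)=a\cdot Ts\cdot L,\qquad G_c(x)=R\cdot Tx\cdot c .
\end{equation}
Whiskering with $L$ identifies the groupoid of algebra maps $R\to a$ with $\Fp(F_a)$. Whiskering with $R$ identifies the groupoid of coalgebra maps $c\to L$ with $\Fp(G_c)$. Hence \emph{$R$ is pseudo-bifree if and only if all the groupoids $\Fp(F_a)$ and $\Fp(G_c)$ are contractible.}

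\begin{theorem}[Galal~\cite{Galal}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $T$ has a pseudo-bifree algebra, then $\Fix(\D,J)$ is contractible.
\item If $\C$ has finite products and $T^2$ has a pseudo-bifree algebra, then $\DinFix(\D,J)$ is contractible.
\end{enumerate}
\end{theorem}

\section{Uniformity}\label{sec:unif}

For $n\geq1$, we define a $2$-category $\Cyc_n$, with indices taken modulo $n$.
\begin{itemize}
\item An object is a \emph{cycle} $f=(f_i:A_i\to A_{i+1})_i$ in $\D$.
\item A map $\sigma=(s,\gamma):f\to g$ consists of $1$-cells $s_i$ of $\C$ and $2$-cells $\gamma_i:s_{i+1}f_i\To g_is_i$. Its composite with $\tau=(r,\rho):g\to h$ is $\tau\sigma=(r_is_i,\ \rho_is_i\circ r_{i+1}\gamma_i)_i$.
\item A $2$-cell $\theta:(s,\gamma)\To(r,\rho)$ between maps $f\to g$ consists of $2$-cells $\theta_i:s_i\To r_i$ of $\C$ with $g_i\theta_i\circ\gamma_i=\rho_i\circ\theta_{i+1}f_i$.
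\end{itemize}

\begin{definition}
A \emph{uniform point} $x$ on $\Cyc_n$ at the vertex $i$ consists of a $1$-cell $x_f:\One\to A_i$ of $\D$ for each cycle $f$, and a $2$-cell $x_\sigma:s_ix_f\To x_g$ for each map $\sigma=(s,\gamma):f\to g$, such that
\begin{equation}\label{eq:pt}
x_{\id}=\id,\quad x_{\tau\sigma}=x_\tau\circ r_ix_\sigma,\quad x_\sigma=x_\tau\circ\theta_ix_f .
\end{equation}
The second equation is required for $\tau=(r,\rho)$ composable with $\sigma$, and the third for $\theta:\sigma\To\tau$. A \emph{uniform $2$-cell} $\omega:x\To y$ is a family $\omega_f:x_f\To y_f$ with
\begin{equation}\label{eq:cell}
\omega_g\circ x_\sigma=y_\sigma\circ s_i\omega_f .
\end{equation}
These form a groupoid $\Pt_{n,i}$.
\end{definition}

Uniformity is preserved by the operations that occur in the axioms.

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item Multiplication by $f_i$ is a functor $\Pt_{n,i}\to\Pt_{n,i+1}$. It sends $x$ to the family $f_ix_f$ with $2$-cells $g_ix_\sigma\circ\gamma_ix_f$, and $\omega$ to the family $f_i\omega_f$.
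\item Uniform points and $2$-cells can be restricted along the $2$-functors that rotate a cycle or compose two consecutive $1$-cells in it. Restriction commutes with multiplication, where multiplying by a composite means multiplying by its factors in turn.
\end{enumerate}
\end{lemma}

The proof is a direct use of the interchange law and is given in the appendix. For example, if $f\mapsto f^*$ is a uniform point on $\Cyc_1$, then $f(gf)^*$ is a uniform point on $\Cyc_2$ and $gf(hgf)^*$ is a uniform point on $\Cyc_3$.

Now let $R:T\Phi\to\Phi$ be a pseudo-initial algebra. We view it as a $1$-cell $\Phi\to\Phi$ of $\D$, and write $\bar R$ for the cycle $(R,\dots,R)$.

\begin{lemma}\label{lem:eval}
Suppose that $n=1$ or that $\C$ has finite products. Then evaluation at $\bar R$ is an equivalence
\[
\Pt_{n,i}\longrightarrow\D(\One,\Phi),\qquad x\longmapsto x_{\bar R}.
\]
\end{lemma}

\begin{proof}
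\emph{Each groupoid $\Cyc_n(\bar R,f)$ is contractible.} A map $\bar R\to f$ consists of $1$-cells $s_j:\Phi\to A_j$ and $2$-cells $s_{j+1}\cdot R\To f_j\cdot Ts_j$ in $\C$. For $n=1$ this is an algebra map. In general, let $A=\prod_jA_j$ and define $a:TA\to A$ by $\pi_{j+1}\cdot a=f_j\cdot T\pi_j$. Composing with the projections gives an equivalence from the groupoid of algebra maps $R\to a$ to $\Cyc_n(\bar R,f)$.

\emph{Evaluation is surjective on objects.} Choose maps $u^f:\bar R\to f$, with $u^{\bar R}=\id$. For a map $u$, write $u_i$ for its $1$-cell at the vertex $i$. Given $t:\One\to\Phi$, put $x_f=u^f_it$ and $x_\sigma=\phi_it$, where $\phi$ is the unique $2$-cell $\sigma u^f\To u^g$. The two sides of each equation in~\eqref{eq:pt} come from parallel $2$-cells between maps out of $\bar R$, so they agree. Thus $x$ is a uniform point, and $x_{\bar R}=t$.

\emph{Evaluation is fully faithful.} Given $\psi:x_{\bar R}\To y_{\bar R}$ and $u:\bar R\to f$, put
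\[
\psi^u=y_u\circ u_i\psi\circ x_u^{-1}:x_f\To y_f .
\]
By~\eqref{eq:cell}, a uniform $2$-cell $\omega$ with value $\psi$ at $\bar R$ must have $\omega_f=\psi^u$. Any other $v:\bar R\to f$ is related to $u$ by a $2$-cell $\theta:u\To v$. Then \eqref{eq:pt} and interchange give
\[
\psi^u=y_v\circ\theta_iy_{\bar R}\circ u_i\psi\circ(\theta_ix_{\bar R})^{-1}\circ x_v^{-1}=\psi^v .
\]
So $\omega_f:=\psi^u$ is well defined, and $\omega_{\bar R}=\psi^{\id}=\psi$. Finally, \eqref{eq:pt} gives $\psi^{\sigma u}=y_\sigma\circ s_i\psi^u\circ x_\sigma^{-1}$, which is~\eqref{eq:cell}.
\end{proof}

Let $R_*$ be the endofunctor $t\mapsto Rt$ of $\D(\One,\Phi)$.

\begin{proposition}\label{prop:unif}
$\Fix(\D,J)$ is equivalent to $\Fp(R_*)$.
\end{proposition}

\begin{proof}
Let $P$ be the endofunctor of $\Pt_{1,0}$ given by multiplication by $f$. Axioms (U1)--(U3) say that $x_f=f^*$ and $x_\sigma=\unif_\sigma$ define a uniform point. Axiom (U5) says that $\fix$ is a uniform $2$-cell $x\To Px$. Axioms (M2) and (M1) say that $\lambda$ is a uniform $2$-cell and a morphism of $\Fp(P)$.

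The rest of Definition~\ref{def:unif} is redundant. Taking $s=1$, $\alpha=\gamma=\id$ and $\rho=\beta$ in (U4) forces
\begin{equation}\label{eq:star}
\beta^*=\unif_{1,\beta}.
\end{equation}
Conversely, given an object of $\Fp(P)$, define $\beta^*$ by~\eqref{eq:star}. This is functorial by (U1) and (U2). The hypothesis of (U4) says that $(s,\rho)(1,\alpha)=(1,\beta)(s,\gamma)$ in $\Cyc_1$, so (U4) follows from (U2). Naturality of $\fix$ and of $\lambda$ is the case $s=1$ of (U5) and of (M2).

Hence $\Fix(\D,J)\cong\Fp(P)$. Evaluation at $R$ is an equivalence $E$ with $EP=R_*E$, so $\Fp(P)\simeq\Fp(R_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $R$ be pseudo-bifree. Since $Rt=R\cdot Tt\cdot\delta$, the functor $R_*$ is the functor $G_c$ of~\eqref{eq:FG} for $c=\delta:T\One\to T^2\One$. So $\Fp(R_*)$ is contractible, and Proposition~\ref{prop:unif} applies.
\end{proof}

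\section{Dinaturality}\label{sec:din}

We begin with square roots of fixpoints.

\begin{lemma}\label{lem:root}
Let $F$ be an endofunctor of a groupoid such that $\Fp(F^2)$ is contractible. Then the squaring functor
\[
Q:\Fp(F)\to\Fp(F^2),\quad (x,e)\mapsto(x,Fe\circ e),\quad h\mapsto h,
\]
is an isomorphism. In particular, $\Fp(F)$ is contractible.
\end{lemma}

\begin{proof}
Note that $F$ acts on $\Fp(F^2)$ by $(x,\xi)\mapsto(Fx,F\xi)$ and $h\mapsto Fh$. Fix an object $(x,\xi)$. If $Fe\circ e=\xi$, then $F\xi\circ e=F^2e\circ\xi$, so $e$ is the unique morphism $(x,\xi)\to(Fx,F\xi)$. Conversely, let $e$ be that morphism. Then $Fe\circ e$ and $\xi$ are both morphisms $(x,\xi)\to(F^2x,F^2\xi)$, so they are equal. Thus $Q$ is bijective on objects.

It is clearly faithful. If $h:Q(x,e)\to Q(x',e')$, then $e'\circ h$ and $Fh\circ e$ are parallel morphisms of $\Fp(F^2)$. They are therefore equal, and $Q$ is full.
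\end{proof}

The first application produces an algebra for $T$.

\begin{lemma}\label{lem:freyd}
If $T^2$ has a pseudo-bifree algebra, then $T$ has a pseudo-bifree algebra $R$ for which $\Fp(R_*^2)$ is contractible.
\end{lemma}

\begin{proof}
Let $S:T^2\Phi\to\Phi$ be pseudo-bifree, with pseudo-inverse $M$. By finality, for each $c:Z\to T^2Z$ the equation $x\cong S\cdot T^2x\cdot c$ has a solution, unique up to isomorphism. Let $R:T\Phi\to\Phi$ be a solution for $c=TM$. Then
\begin{align*}
R\cdot TR&\cong S\cdot T^2R\cdot TM\cdot TS\cdot T^3R\cdot T^2M\\
&\cong S\cdot T^2(R\cdot TR)\cdot T^2M .
\end{align*}
Since also $S\cong S\cdot T^2S\cdot T^2M$, uniqueness gives $R\cdot TR\cong S$. Put $L=TR\cdot M$. Then $R\cdot L\cong1$ and
\[
L\cdot R\cong TR\cdot M\cdot S\cdot T^2R\cdot TM\cong T(R\cdot L)\cong1 .
\]
So $L$ is pseudo-inverse to $R$, and consequently $TL\cdot L\cong M$. The functors~\eqref{eq:FG} therefore satisfy, naturally in $s$ and $x$,
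\begin{align*}
F_a^2(s)&\cong(a\cdot Ta)\cdot T^2s\cdot M,\\
G_c^2(x)&\cong S\cdot T^2x\cdot(Tc\cdot c).
\end{align*}
The right-hand sides have contractible groupoids of fixpoints because $S$ is pseudo-bifree. By Lemma~\ref{lem:root}, so do $F_a$ and $G_c$. Hence $R$ is pseudo-bifree, and the case $c=\delta$ shows that $\Fp(R_*^2)$ is contractible.
\end{proof}

The second application produces the dinaturality $2$-cells.

\begin{proposition}\label{prop:din}
If $\C$ has finite products and $T^2$ has a pseudo-bifree algebra, then the forgetful functor
\[
\DinFix(\D,J)\longrightarrow\Fix(\D,J)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Take $R$ as in Lemma~\ref{lem:freyd}, so that Lemma~\ref{lem:root} applies to $R_*$. Fix a uniform pseudo-fixpoint operator.

\emph{Exactly one family $d$ satisfies (D4) and (D5).} By Lemma~\ref{lem:closure}, $(fg)^*$ and $f(gf)^*$ are uniform points on $\Cyc_2$. Axiom (D5) says precisely that $d$ is a uniform $2$-cell between them. By Lemma~\ref{lem:eval}, such families correspond bijectively to $2$-cells
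\[
e=d^R_R:(RR)^*\To R(RR)^* .
\]
For any such family, both sides of (D4) are uniform $2$-cells $(fg)^*\To fg(fg)^*$ on $\Cyc_2$. So (D4) holds if and only if it holds at $f=g=R$, where it reads
\[
Re\circ e=\fix_{RR}.
\]
By Lemma~\ref{lem:root}, this equation has exactly one solution.

\emph{This family satisfies (D2).} Both sides are uniform $2$-cells $(gfh)^*\To gf(hgf)^*$ on $\Cyc_3$, so we may take $f=g=h=R$. Put $y=(RRR)^*$ and
\[
p=d^R_{RR}:y\To Ry,\qquad q=d^{RR}_R:y\To RRy .
\]
We must show that $Rp\circ p=q$. Applying (D4) to the pairs $(R,RR)$ and $(RR,R)$ gives
\[
Rq\circ p=\fix_{RRR}=RRp\circ q .
\]
This says that $q$ is a morphism $(y,p)\to(RRy,RRp)$ in $\Fp(R_*)$. So is $Rp\circ p$. Since $\Fp(R_*)$ is contractible, the two are equal.

\emph{It satisfies (D1) and (D3).} Taking $f=g=1$ in (D2) gives $d^1_h\circ d^1_h=d^1_h$. As $d^1_h$ is invertible, it is the identity. By~\eqref{eq:star}, axiom (D3) is the case $s=r=1$, $\gamma=\alpha$, $\rho=\beta$ of (D5). The forgetful functor is thus bijective on objects.

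\emph{Every morphism $\lambda$ of $\Fix(\D,J)$ satisfies (M3).} Both sides are uniform $2$-cells on $\Cyc_2$, so we may take $f=g=R$. The equation then says that $\lambda_{RR}$ is a morphism
\[
((RR)^*,e^*)\to((RR)^\dag,e^\dag)
\]
in $\Fp(R_*)$. By (M1) it is a morphism between the squares of these two objects, and squaring is full by Lemma~\ref{lem:root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:freyd} and part~(1), $\Fix(\D,J)$ is contractible. By Proposition~\ref{prop:din}, so is $\DinFix(\D,J)$.
\end{proof}

\section*{Conclusion}

The proof separates the roles of the hypotheses. Initiality reduces uniform families to single cells, and identifies uniform operators with fixpoints of $R_*$. Finality makes those fixpoints contractible. Products are used once, to extend initiality to cycles of length two and three. The hypothesis on $T^2$ provides square roots. It remains to be seen how much of this survives for the lax and parametrized operators proposed in~\cite{Galal}, since Lemma~\ref{lem:eval} uses the invertibility of the uniformity $2$-cells.

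\appendix[Proof of Lemma~\ref{lem:closure}]

Number the vertices so that $i=0$. Let $\sigma=(s,\gamma):f\to g$ and $\tau=(r,\rho)$.

(1) Put $y_f=f_0x_f$ and $y_\sigma=g_0x_\sigma\circ\gamma_0x_f$. Clearly $y_{\id}=\id$. If $\tau:g\to h$, interchange of $\rho_0$ with $x_\sigma$ gives
\begin{align*}
y_{\tau\sigma}&=h_0x_\tau\circ h_0r_0x_\sigma\circ\rho_0s_0x_f\circ r_1\gamma_0x_f\\
&=h_0x_\tau\circ\rho_0x_g\circ r_1g_0x_\sigma\circ r_1\gamma_0x_f=y_\tau\circ r_1y_\sigma .
\end{align*}
If instead $\theta:\sigma\To\tau$, then
\[
y_\sigma=g_0x_\tau\circ(g_0\theta_0\circ\gamma_0)x_f=y_\tau\circ\theta_1y_f .
\]
If $\omega:x\To x'$ is uniform, interchange of $\gamma_0$ with $\omega_f$ gives
\[
g_0\omega_g\circ y_\sigma=g_0x'_\sigma\circ g_0s_0\omega_f\circ\gamma_0x_f=y'_\sigma\circ s_1f_0\omega_f .
\]
Functoriality in $\omega$ is that of whiskering.

(2) Rotation only renames indices. Composition replaces $f_0,f_1$ by $f_1f_0$ and $\gamma_0,\gamma_1$ by $K_\sigma=\gamma_1\star\gamma_0$, and forgets the vertex $1$. It preserves identities. If $\tau:g\to h$, interchange of $\rho_1$ with $\gamma_0$ gives
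\begin{align*}
K_{\tau\sigma}&=h_1\rho_0s_0\circ h_1r_1\gamma_0\circ\rho_1s_1f_0\circ r_2\gamma_1f_0\\
&=h_1\rho_0s_0\circ\rho_1g_0s_0\circ r_2g_1\gamma_0\circ r_2\gamma_1f_0\\
&=K_\tau s_0\circ r_2K_\sigma .
\end{align*}
If instead $\theta:\sigma\To\tau$, then
\[
g_1g_0\theta_0\circ K_\sigma=g_1\rho_0\circ g_1\theta_1f_0\circ\gamma_1f_0=K_\tau\circ\theta_2f_1f_0 .
\]
So composition is a $2$-functor. Since $\star$ is associative, the order of successive compositions is irrelevant. These $2$-functors leave the components at the remaining vertices unchanged, so restriction preserves \eqref{eq:pt} and~\eqref{eq:cell}. It visibly commutes with multiplication by the unaffected $1$-cells. Finally,
\[
g_1g_0x_\sigma\circ K_\sigma x_f=g_1(g_0x_\sigma\circ\gamma_0x_f)\circ\gamma_1f_0x_f ,
\]
so multiplying by $f_1f_0$ is the same as multiplying by $f_0$ and then by $f_1$.\hfill$\square$

\end{document}
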